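\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\SA}{\mathcal{S}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Infinite dimensional periodic cyclic homology]{Noetherian Calabi-Yau algebras with infinite dimensional periodic cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the periodic cyclic homology of a finitely presented, noetherian and homologically smooth algebra in characteristic zero can be infinite dimensional. Thus Grothendieck's finiteness theorem for de Rham cohomology does not extend to noetherian noncommutative geometry. The basic example is the enveloping algebra of $\mathfrak{sl}_2$ with both root vectors inverted. It is a Calabi-Yau domain of dimension three and of polynomial growth, and it has one periodic cyclic class for each finite dimensional irreducible representation of $\mathfrak{sl}_2$. We also construct a simple algebra with the same properties. Finally we show that periodic cyclic homology is not constructible in flat noetherian families, and that the noncommutative analogue of Bass's finite generation conjecture fails for noetherian regular rings.
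\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Grothendieck \cite{Grothendieck}, the de Rham cohomology of a smooth affine variety in characteristic zero is finite dimensional. For noncommutative algebras the substitute for de Rham cohomology is periodic cyclic homology, and finiteness persists in many situations. It holds for all finitely generated commutative algebras \cite{FT1}, \cite{Hartshorne} and for algebras which are finite modules over a finitely generated centre \cite{KNS}. It also holds for enveloping algebras of finite dimensional Lie algebras \cite{Kassel}, for differential operators on smooth affine varieties \cite{Wodzicki}, for further filtered algebras with smooth associated graded algebra \cite{Block}, and for group algebras of polycyclic groups \cite{Burghelea}, \cite{Eckmann}.

Homological smoothness alone does not explain these results. Leary and Nucinkis \cite{LN} have constructed groups which have a subgroup of finite index with a finite classifying space, but in which centralizers have bad finiteness properties. By Burghelea's computation \cite{Burghelea}, centralizers of elements of finite order contribute their entire homology to the periodic cyclic homology of the group algebra. However, these groups contain nonabelian free groups, whereas all the algebras in the above list are noetherian. This leads to the following problem. \emph{Is the periodic cyclic homology of a finitely generated, noetherian, homologically smooth algebra always finite dimensional?} Apart from commutativity, these are precisely the properties that characterize coordinate rings of smooth affine varieties. To our knowledge the problem has not been decided before.

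In this paper we show that the answer is negative. It remains negative if the algebra is required to be a finitely presented simple domain of polynomial growth which is Calabi-Yau of dimension three. Our first example is close to classical representation theory. Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$ over a field $k$ of characteristic zero, and let $\U$ be obtained from the enveloping algebra by adjoining inverses of $e$ and $f$. In theorem \ref{main} we prove
\[
HP_0(\U) \cong k \oplus \bigoplus_{d \geq 1} k, \qquad HP_1(\U) \cong k^2,
\]
where the summand with index $d$ belongs to the irreducible representation of dimension $d$.

The reason for this behaviour can be described geometrically. In a crossed product by $\Z$, inverting a single function removes the whole orbit of its zero set. This costs only one generator, and it preserves both the noetherian property and smoothness. On the other hand, the \emph{intersections} of the removed divisors may form infinitely many orbits, and each of these orbits carries a residue.

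The tools that we use are known. The decomposition of the cyclic homology of a crossed product over conjugacy classes and the description of the component of the identity are due to Burghelea \cite{Burghelea}, Feigin and Tsygan \cite{FT2}, Nistor \cite{Nistor}, and Getzler and Jones \cite{GJ}. We use the version in which the action is made free by means of matrices indexed by the group, as in Voigt's proof of the dual Green-Julg theorem \cite{Voigt}. The behaviour of the dualizing bimodule under localizations and smash products has been studied by Farinati \cite{Farinati}. In both cases we include direct proofs of the statements that we need. Localization of enveloping algebras at root vectors is a standard device in the theory of weight modules \cite{Mathieu}.

We do not decide whether there is a noetherian example of Hochschild dimension two. Nor do we decide the finiteness question for finitely generated algebras of Hochschild dimension one, which are the quasifree algebras studied in \cite{CQ}, \cite{KR}.

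The paper is laid out as follows. Section \ref{secprelim} contains definitions and standard facts. In section \ref{seccross} we introduce a class of localized crossed products, and in section \ref{secdual} we show that they are smooth and determine their dualizing bimodules. Their cyclic homology is computed in section \ref{seccyclic}. After recalling the cohomology of line arrangements in section \ref{seclines}, we treat the algebra $\U$ in section \ref{secsl} and the simple example in section \ref{secsimple}. The applications to families and to algebraic $K$-theory are given in sections \ref{secfam} and \ref{secK}.

\section{Smooth algebras and mixed complexes}
\label{secprelim}

In this section we fix our terminology. Throughout, $k$ is a field of characteristic zero, algebras are unital $k$-algebras, and noetherian means left and right noetherian. For an algebra $A$ we identify bimodules with modules over $A^e = A \otimes A^{op}$.

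\begin{definition}
An algebra $A$ is homologically smooth if the bimodule $A$ has a finite resolution by finitely generated projective bimodules. It is Calabi-Yau of dimension $d$ if in addition $\Ext^i_{A^e}(A, A \otimes A)$ vanishes for $i \neq d$ and is isomorphic to $A$ as a bimodule for $i = d$.
\end{definition}

Here $\Ext$ is formed using the outer bimodule structure $a \cdot (u \otimes w) \cdot b = au \otimes wb$, and the result is a bimodule via the inner structure $a \cdot (u \otimes w) \cdot b = ub \otimes aw$, see \cite{Ginzburg}. If $\nu$ is an automorphism of $A$ we write $A_\nu$ for the bimodule $A$ with the right action twisted by $\nu$. It is isomorphic to $A$ if $\nu$ is inner. A finitely generated algebra has polynomial growth if the dimension of the span of all words of length at most $N$ in a finite generating set is bounded by a polynomial in $N$.

A mixed complex is a nonnegatively graded vector space $M$ with anticommuting differentials $b$ of degree $-1$ and $B$ of degree $+1$. Its Hochschild homology is the homology with respect to $b$. Its periodic cyclic homology is the homology of the $\Z/2$-graded complex $\prod_n M_n$ with differential $b + B$. A map of mixed complexes is called a quasi-isomorphism if it induces an isomorphism in Hochschild homology. The cone of a map $\phi: M \to M$ is the mixed complex $\Cone(\phi) = M \oplus M[1]$ with
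\[
b(u,v) = (bu + \phi(v), -bv), \qquad B(u,v) = (Bu, -Bv).
\]
It gives rise to long exact sequences in both homology theories. Every cyclic vector space determines a mixed complex. In particular this applies to the cyclic vector space $C(A)$ with $C_n(A) = A^{\otimes (n + 1)}$, which defines $HH_*(A)$ and $HP_*(A)$.

We use the following standard facts, for which we refer to \cite{Loday}.

\begin{prop} \label{facts}
\begin{itemize}
\item[a)] A quasi-isomorphism of mixed complexes induces an isomorphism in periodic cyclic homology.
\item[b)] For $y \in A$ the operator on $C(A)$ which applies $\ad(y) = [y,-]$ to each tensor factor in turn and adds the results induces zero on $HH_*(A)$.
\item[c)] Let $R$ be a localization of a polynomial algebra and let $\Omega(R)$ be its algebra of K\"ahler forms, viewed as a mixed complex with $b = 0$ and $B = d$. Then the map
\[
\pi: C(R) \to \Omega(R), \qquad \pi(r_0 \otimes \cdots \otimes r_n) = \frac{1}{n!}\, r_0\, dr_1 \wedge \cdots \wedge dr_n
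\]
is a quasi-isomorphism of mixed complexes.
\end{itemize}
\end{prop}

We write $H^p(R)$ for the cohomology of the de Rham complex $(\Omega(R), d)$.

\section{Localized crossed products}
\label{seccross}

In this section we introduce the algebras from which our examples are taken.

Let $P = k[x_1, \dots, x_m]$ and let $P_1 \subset P$ be the space of polynomials of degree at most one. We fix an automorphism $\sigma$ of $P$ which is affine, that is, $\sigma(P_1) = P_1$. Moreover we fix a nonzero polynomial $g \in P$ and set $g_n = \sigma^n(g)$ for $n \in \Z$. Then $\sigma$ extends to an automorphism of the localization
\[
R = P[\,g_n^{-1} \mid n \in \Z\,].
\]

\begin{definition}
The algebra $A(\sigma, g)$ is the crossed product $R \rtimes \Z = \bigoplus_{j \in \Z} R\, t^j$, with multiplication determined by $t r t^{-1} = \sigma(r)$ for $r \in R$.
\end{definition}

The algebra $R$ is usually not finitely generated. The crossed product behaves better.

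\begin{prop} \label{ring}
The algebra $A = A(\sigma,g)$ is a noetherian domain of polynomial growth. It has the finite presentation with generators $x_1, \dots, x_m, t^{\pm 1}, z$ and relations
\begin{equation} \label{presentation}
x_i x_j = x_j x_i, \qquad t x_i t^{-1} = \sigma(x_i), \qquad zg = gz = 1.
\end{equation}
\end{prop}

\proof As a localization of $P$, the algebra $R$ is a noetherian domain. The same holds for the skew Laurent extension $A$, see \cite[chapter 1]{MR}.

Let $A'$ be the algebra defined by (\ref{presentation}). There is an obvious homomorphism $A' \to A$. In $A'$ all elements $g_n = t^n g t^{-n}$ are invertible, so the map $P \to A'$ extends to a homomorphism $\iota: R \to A'$. The homomorphisms $r \mapsto t \iota(r) t^{-1}$ and $r \mapsto \iota\sigma(r)$ agree on $P$ and therefore on $R$. Hence $\iota$ extends to a homomorphism $A \to A'$. The two maps are inverse to each other on generators.

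It remains to estimate the growth. A word of length at most $N$ in $x_i, t^{\pm 1}, g^{-1}$ can be rewritten as $r t^j$ with $|j| \leq N$, where $r$ is a product of at most $N$ factors of the form $\sigma^n(x_i)$ or $g_n^{-1}$ with $|n| \leq N$. Since $\sigma$ preserves degrees,
\[
r \prod_{|n| \leq N} g_n^N
\]
is a polynomial of degree at most $N + N(2N + 1) \deg(g)$. Consequently these words span a space of dimension $O(N^{2m + 1})$. \qed

\section{The dualizing bimodule}
\label{secdual}

We keep the notation of the previous section. Our aim is to write down a finite free resolution of the bimodule $A = A(\sigma,g)$ and to dualize it.

For $\lambda \in k^\times$ let $\nu_\lambda$ be the automorphism of $A$ which fixes $R$ and maps $t$ to $\lambda t$. The formula
\[
s(a \otimes b) = at \otimes t^{-1} b
\]
defines a bimodule automorphism of $A \otimes_R A$. Indeed, for $r \in R$ we have
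\[
art \otimes t^{-1}b = at \sigma^{-1}(r) \otimes t^{-1} b = at \otimes t^{-1} rb.
\]

\begin{lemma} \label{shift}
For every $\lambda \in k^\times$ the sequence of bimodules
\[
0 \longrightarrow A \otimes_R A \xrightarrow{\ \id - \lambda s\ } A \otimes_R A \xrightarrow{\ \mu\ } A_{\nu_\lambda} \longrightarrow 0
\]
is exact, where $\mu(a \otimes b) = a \nu_\lambda(b)$.
\end{lemma}

\proof The powers of $t$ form a basis of $A$ as a left $R$-module. Hence we obtain a linear isomorphism $\bigoplus_{i \in \Z} A \to A \otimes_R A$ by sending an element $a$ of the $i$-th summand to $\lambda^i a t^i \otimes t^{-i}$. Under this isomorphism $\lambda s$ becomes the shift and $\mu$ becomes summation. This yields the claim. \qed

Let $V = P_1/k$ and let $\delta$ be the determinant of the linear map induced by $\sigma$ on $V$.

\begin{theorem} \label{smooth}
The algebra $A = A(\sigma,g)$ has a resolution of length $m + 1$ by finitely generated free bimodules. Moreover $\Ext^i_{A^e}(A, A \otimes A)$ is zero for $i \neq m + 1$ and isomorphic to $A_{\nu_\delta}$ for $i = m + 1$. In particular, $A$ is Calabi-Yau of dimension $m + 1$ if $\nu_\delta$ is inner.
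\end{theorem}

\proof Consider the Koszul complex $K = A \otimes \Lambda^* V \otimes A$ with differential
\[
\partial(a \otimes v_1 \wedge \cdots \wedge v_p \otimes b) = \sum_{i = 1}^p (-1)^{i - 1} \bigl(a v_i \otimes \omega_i \otimes b - a \otimes \omega_i \otimes v_i b\bigr),
\]
where $\omega_i$ is obtained from $v_1 \wedge \cdots \wedge v_p$ by omitting $v_i$. The right hand side does not depend on the choice of representatives of the $v_i$ in $P_1$.

The algebra $R$ is flat over $P$, and $A$ is free over $R$ on either side. Hence $A \otimes A$ is flat over $P \otimes P$, for the inner as well as for the outer structure. The elements $x_i \otimes 1 - 1 \otimes x_i$ form a regular sequence in $P \otimes P$. It follows that $K$ is a resolution of $A \otimes_P A$, which equals $A \otimes_R A$ because $R \otimes_P R = R$.

For the same reason the cohomology of the dual Koszul complex $\Hom_{A^e}(K, A \otimes A)$ is concentrated in degree $m$. Evaluation at a generator $\omega$ of $\Lambda^m V$ identifies this cohomology with the quotient of $A \otimes A$ by the span of all $vu \otimes w - u \otimes wv$ with $v \in P_1$. Therefore the flip $u \otimes w \mapsto w \otimes u$ induces a bimodule isomorphism
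\begin{equation} \label{flip}
H^m(\Hom_{A^e}(K, A \otimes A)) \cong A \otimes_P A = A \otimes_R A.
\end{equation}

Now define a bimodule map $\tau: K \to K$ by
\[
\tau(a \otimes \eta \otimes b) = a t^{-1} \otimes \sigma(\eta) \otimes t b.
\]
The relations $t^{-1} \sigma(v) = v t^{-1}$ and $\sigma(v) t = t v$ show that $\tau$ is a chain map, and it lifts $s^{-1}$. Since $\id - s^{-1} = -(\id - s)s^{-1}$, lemma \ref{shift} for $\lambda = 1$ implies that the mapping cone of $\id - \tau$ is a resolution of $A$. It has length $m + 1$ and consists of finitely generated free bimodules.

Let $\phi: K_m \to A \otimes A$ be a bimodule map with $\phi(1 \otimes \omega \otimes 1) = u \otimes w$. Then
\[
\phi\tau(1 \otimes \omega \otimes 1) = \delta\, t^{-1} u \otimes w t.
\]
Hence $\id - \tau$ induces the map $\id - \delta s$ on the right hand side of (\ref{flip}). By the long exact sequence of the mapping cone, $\Ext^m_{A^e}(A, A \otimes A)$ is the kernel of this map, $\Ext^{m + 1}_{A^e}(A, A \otimes A)$ is its cokernel, and the remaining groups vanish. The assertion now follows from lemma \ref{shift} for $\lambda = \delta$. \qed

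\section{Cyclic homology of the crossed product}
\label{seccyclic}

In this section we express the cyclic homology of $A = A(\sigma, g)$ in terms of differential forms over $R$. We assume that
\begin{equation} \label{free}
\text{there exists } y \in P \text{ with } \sigma(y) = y + 1.
\end{equation}

The algebra $A$ is graded by the powers of $t$. Accordingly, the cyclic vector space $C(A)$ is the direct sum of its components $C(A)_{[j]}$ of total degree $j$.

\begin{lemma} \label{twisted}
The inclusion $C(A)_{[0]} \to C(A)$ is a quasi-isomorphism.
\end{lemma}

\proof For $r \in R$ we have $[y, r t^j] = r(y - \sigma^j(y))t^j = -j r t^j$. Hence the operator in proposition \ref{facts} b) is multiplication by $-j$ on $C(A)_{[j]}$. It follows that this component has zero Hochschild homology for $j \neq 0$. \qed

To treat the remaining component we replace $C(R)$ by a cyclic vector space on which $\Z$ acts freely. Let $E_n$ be the vector space with basis $\Z^{n + 1}$. Omission, repetition and cyclic permutation of coordinates turn $E$ into a cyclic vector space. We set $D_n = C_n(R) \otimes E_n$ with the diagonal cyclic structure and define an automorphism $\sigma$ of $D$ by
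\[
\sigma(r_0 \otimes \cdots \otimes r_n \otimes (j_0, \dots, j_n)) = \sigma(r_0) \otimes \cdots \otimes \sigma(r_n) \otimes (j_0 + 1, \dots, j_n + 1).
\]
Let $\Phi: D \to C(A)_{[0]}$ be given by
\[
\Phi(r_0 \otimes \cdots \otimes r_n \otimes (j_0, \dots, j_n)) = t^{-j_n} r_0 t^{j_0} \otimes t^{-j_0} r_1 t^{j_1} \otimes \cdots \otimes t^{-j_{n - 1}} r_n t^{j_n}.
\]

\begin{lemma} \label{coinv}
The sequence
\[
0 \longrightarrow D \xrightarrow{\ \id - \sigma\ } D \xrightarrow{\ \Phi\ } C(A)_{[0]} \longrightarrow 0
\]
is an exact sequence of cyclic vector spaces.
\end{lemma}

\proof Multiplying the $i$-th factor in the formula for $\Phi$ with the cyclically following one cancels $t^{j_i}$. Inserting $1$ after the $i$-th factor amounts to repeating $j_i$, and a cyclic permutation of the factors permutes the $r_i$ and the $j_i$ simultaneously. Hence $\Phi$ is a map of cyclic vector spaces. The relation $t^{-1} \sigma(r) t = r$ gives $\Phi \sigma = \Phi$.

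Let $D_n' \subset D_n$ be the subspace spanned by the tensors with $j_n = 0$. Then $D_n = \bigoplus_{i \in \Z} \sigma^i(D_n')$, so $\id - \sigma$ is injective and $D'_n$ maps isomorphically onto its cokernel. For $j_n = 0$ the degrees of the factors in the formula for $\Phi$ are $j_0, j_1 - j_0, \dots, j_n - j_{n - 1}$. Every tuple of integers with sum zero occurs exactly once in this way. Therefore $\Phi$ maps $D'_n$ isomorphically onto $C_n(A)_{[0]}$. \qed

For a vector space $M$ with an automorphism $\sigma$ we write $M^\sigma$ and $M_\sigma$ for the kernel and the cokernel of $\id - \sigma$, respectively.

\begin{theorem} \label{PV}
Assume that (\ref{free}) holds. Then there are exact sequences
\[
0 \longrightarrow \Omega^n(R)_\sigma \longrightarrow HH_n(A) \longrightarrow \Omega^{n - 1}(R)^\sigma \longrightarrow 0
\]
and
\[
0 \longrightarrow \bigoplus_{p \equiv i} H^p(R)_\sigma \longrightarrow HP_i(A) \longrightarrow \bigoplus_{p \equiv i - 1} H^p(R)^\sigma \longrightarrow 0,
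\]
where the congruences are taken modulo $2$. In both sequences the first map is induced by the inclusion $R \to A$.
\end{theorem}

\proof The simplicial vector space $E$ is spanned by a contractible simplicial set. By the Eilenberg-Zilber theorem, the map $\epsilon: D \to C(R)$ which forgets the tuple $(j_0, \dots, j_n)$ is a quasi-isomorphism. Hence $\pi\epsilon: D \to \Omega(R)$ is a quasi-isomorphism by proposition \ref{facts} c), and it commutes with $\sigma$. Together with lemma \ref{twisted} and lemma \ref{coinv} we obtain quasi-isomorphisms of mixed complexes
\[
\Cone(\id - \sigma: \Omega(R) \to \Omega(R)) \longleftarrow \Cone(\id - \sigma: D \to D) \longrightarrow C(A).
\]
The Hochschild homology of $\Omega(R)$ is $\Omega^*(R)$. Since $\Omega^p(R) = 0$ for $p > m$, its periodic cyclic homology in degree $i$ is $\bigoplus_{p \equiv i} H^p(R)$. The exact sequences now follow from proposition \ref{facts} a) and the long exact sequences of the cone.

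Finally, tensoring with the tuples $(0, \dots, 0)$ defines a map $\iota: C(R) \to D$ of cyclic vector spaces such that $\epsilon \iota = \id$ and such that $\Phi \iota$ is induced by the inclusion $R \to A$. This proves the last assertion. \qed

\section{Arrangements of lines}
\label{seclines}

In our examples $R$ is the algebra of functions on the complement of infinitely many lines in the plane. In this section we record its de Rham cohomology.

Let $L$ be a set of polynomials of degree one in $\Q[x,y]$. We say that $L$ is in general position if any two distinct elements of $L$ have exactly one common zero and any three have none. This may be checked in $\Q^2$.

\begin{prop} \label{lines}
Let $L$ be in general position and let $R = k[x,y][\,\ell^{-1} \mid \ell \in L\,]$. Let $W$ be the vector space with basis $L$. Then the assignment $\ell \mapsto d\ell/\ell$ induces isomorphisms $\Lambda^p W \cong H^p(R)$ for $p = 0,1,2$, and $H^p(R) = 0$ for $p > 2$.
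\end{prop}

\proof Both sides commute with directed unions and with extension of the ground field. Hence it suffices to consider finite $L$ and $k = \mathbb{C}$. By \cite{Grothendieck}, $H^*(R)$ is then the singular cohomology of the complement of the lines. We use the theorem of Brieskorn and Orlik-Solomon for affine arrangements \cite[chapters 3 and 5]{OT}. It states that this cohomology is generated by the classes $d\ell/\ell$, and that the kernel of the map from $\Lambda^* W$ is generated by elements of two kinds. These are the products $\ell_1 \wedge \cdots \wedge \ell_p$ for lines with empty intersection, and the Koszul boundaries of such products for lines whose intersection is nonempty and of codimension less than $p$. In general position the elements of the first kind span $\Lambda^{\geq 3} W$, and there are no elements of the second kind. \qed

\section{The enveloping algebra of $\mathfrak{sl}_2$}
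\label{secsl}

We now come to the main example. Let $\U$ be the algebra with generators $e^{\pm 1}, f^{\pm 1}, h$ and relations
\[
[h,e] = 2e, \qquad [h,f] = -2f, \qquad [e,f] = h.
\]
Consider the affine automorphism of $P = k[x,y]$ given by
\begin{equation} \label{sigma}
\sigma(x) = x + 2y + 1, \qquad \sigma(y) = y + 1.
\end{equation}

\begin{lemma} \label{identify}
There is an isomorphism $\U \cong A(\sigma, x)$ given by
\[
e \mapsto t, \qquad f \mapsto -x t^{-1}, \qquad h \mapsto -2y - 1.
\]
\end{lemma}

\proof In $A(\sigma,x)$ the elements $t$ and $-xt^{-1}$ are invertible. The formula $[y, rt^j] = -jrt^j$ gives the two relations involving $[h,-]$, and
\[
[t, -xt^{-1}] = -\sigma(x) + x = -2y - 1
\]
gives the third one. Hence we obtain a homomorphism $\U \to A(\sigma,x)$.

Conversely, define elements of $\U$ by $t = e$, $x = -fe$ and $y = -(h + 1)/2$. Then $x$ is invertible and commutes with $y$. From $e h e^{-1} = h - 2$ we get $t y t^{-1} = y + 1$, and we compute
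\[
t x t^{-1} = -ef = x - h = x + 2y + 1.
\]
By proposition \ref{ring} this defines a homomorphism $A(\sigma,x) \to \U$. The two maps are inverse to each other on generators. \qed

We identify $\U$ with $A(\sigma,x)$. Induction in both directions shows that
\[
\ell_n = \sigma^n(x) = x + 2ny + n^2
\]
for all $n \in \Z$. We write $\omega_n = d\ell_n/\ell_n$. For $d \geq 1$ let $c_d \in HP_0(\U)$ be the image of the class of $\omega_0 \wedge \omega_d$ under the map $H^2(R) \to HP_0(\U)$ from theorem \ref{PV}.

\begin{theorem} \label{main}
The algebra $\U$ is a finitely presented noetherian domain of polynomial growth, and it is Calabi-Yau of dimension three. The class of $1$ together with the classes $c_1, c_2, c_3, \dots$ forms a basis of $HP_0(\U)$, and $HP_1(\U)$ has dimension two. In particular the periodic cyclic homology of $\U$ is infinite dimensional.
\end{theorem}

\proof The linear part of $\sigma$ has determinant $\delta = 1$. Hence the first assertion follows from proposition \ref{ring} and theorem \ref{smooth}.

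The polynomials $\ell_n$ are in general position. Indeed, their linear parts are pairwise linearly independent, and for a given point $(x,y)$ the quadratic equation $n^2 + 2yn + x = 0$ has at most two solutions $n$. By proposition \ref{lines} we have $H^0(R) = k$, the forms $\omega_n$ give a basis of $H^1(R)$, and the forms $\omega_i \wedge \omega_j$ for $i < j$ give a basis of $H^2(R)$. The action of $\sigma$ is determined by
\[
\sigma^i(\omega_0) = \omega_i, \qquad \sigma^i(\omega_0 \wedge \omega_d) = \omega_i \wedge \omega_{i + d}.
\]
Thus $H^1(R)$ is a free $k[\sigma^{\pm 1}]$-module on $\omega_0$, and $H^2(R)$ is a free $k[\sigma^{\pm 1}]$-module on the elements $\omega_0 \wedge \omega_d$ for $d \geq 1$. Consequently $H^1(R)^\sigma$ and $H^2(R)^\sigma$ vanish, and these generators give bases of $H^1(R)_\sigma$ and $H^2(R)_\sigma$.

Condition (\ref{free}) holds, so we may apply theorem \ref{PV}. We obtain an isomorphism $HP_0(\U) \cong H^0(R) \oplus H^2(R)_\sigma$ and an exact sequence
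\[
0 \longrightarrow H^1(R)_\sigma \longrightarrow HP_1(\U) \longrightarrow H^0(R) \longrightarrow 0.
\]
This finishes the proof. \qed

Let us explain the connection with representations. The Casimir element is
\begin{equation} \label{casimir}
\gamma = (h + 1)^2 + 4fe = 4(y^2 - x).
\end{equation}
It acts on the irreducible representation of $\mathfrak{sl}_2$ of dimension $d$ by the scalar $d^2$. The two polar lines of $\omega_0 \wedge \omega_d$ meet in the point $(x,y) = (0, -d/2)$, where $fe = 0$, $h = d - 1$ and $\gamma = d^2$. These are the eigenvalues on the highest weight vector of that representation. Hence each finite dimensional irreducible representation, although it is no longer a module after $e$ and $f$ have been inverted, leaves behind exactly one class in $HP_0(\U)$.

\section{A simple algebra}
\label{secsimple}

The algebra $\U$ has a large centre, and its classes $c_d$ belong to different central characters. In this section we show that neither central elements nor ideals are needed for the failure of finiteness.

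Let $\sigma$ now be the affine automorphism of $k[x,y]$ given by
\[
\sigma(x) = 2x, \qquad \sigma(y) = y + 1,
\]
and set $\SA = A(\sigma, x(x - y))$. The corresponding algebra $R$ is obtained by inverting $x$ and the polynomials
\[
q_n = \sigma^n(x - y) = 2^n x - y - n, \qquad n \in \Z.
\]

\begin{lemma} \label{simple}
The algebra $\SA$ is simple.
\end{lemma}

\proof Let $I$ be a nonzero ideal. It is stable under $\ad(y)$, which acts on $R t^j$ by $-j$. Hence $I$ is graded. Multiplying a nonzero homogeneous element of $I$ by a suitable unit we see that $J = I \cap k[x,y]$ is nonzero. Conjugation by $t$ shows that $J$ is stable under $\sigma$.

The subspaces $x^i k[y]$ are $\sigma$-invariant. On $x^i k[y]$ the operator $\sigma - 2^j$ is injective for $j \neq i$, as one sees by looking at leading coefficients. The operator $\sigma - 2^i$ kills $x^i$ and lowers every positive degree in $y$ by exactly one. Take a nonzero element of $J$ and choose $i$ such that its component in $x^i k[y]$ is nonzero. By applying high powers of $\sigma - 2^j$ for the finitely many other indices $j$ that occur, we obtain a nonzero element of $J \cap x^i k[y]$. A suitable power of $\sigma - 2^i$ transforms it into a nonzero multiple of $x^i$. Since this element is invertible we conclude $I = \SA$. \qed

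\begin{theorem} \label{mainsimple}
The algebra $\SA$ is a finitely presented simple noetherian domain of polynomial growth, and it is Calabi-Yau of dimension three. The space $HP_0(\SA)$ has countably infinite dimension, and $HP_1(\SA)$ has dimension three.
\end{theorem}

\proof In this case $\delta = 2$. Since $x^{-1} t x = 2t$ and $x$ commutes with $R$, the automorphism $\nu_2$ is inner. Hence the first assertion follows from proposition \ref{ring}, theorem \ref{smooth} and lemma \ref{simple}.

We claim that $x$ and the $q_n$ are in general position. Their linear parts are pairwise linearly independent. Let $(a,b) \in \Q^2$. If $a \neq 0$, the real function $n \mapsto 2^n a - n$ is strictly convex or strictly concave, so at most two of the $q_n$ vanish at $(a,b)$. If $a = 0$, at most one of them does. This proves the claim.

Let $\alpha = dx/x$ and $\eta_n = dq_n/q_n$. Then $\sigma(\alpha) = \alpha$ and $\sigma(\eta_n) = \eta_{n + 1}$. According to proposition \ref{lines}, the $k[\sigma^{\pm 1}]$-module $H^1(R)$ is the direct sum of the trivial module $k \alpha$ and the free module on $\eta_0$. The module $H^2(R)$ is free on $\alpha \wedge \eta_0$ and the elements $\eta_0 \wedge \eta_d$ for $d \geq 1$. Hence for $p = 0, 1, 2$ the spaces $H^p(R)^\sigma$ have dimensions $1, 1, 0$, and the spaces $H^p(R)_\sigma$ have dimensions $1, 2, \aleph_0$. It remains to apply theorem \ref{PV}. \qed

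\section{Families}
\label{secfam}

In a family of varieties of finite type, the dimension of the de Rham cohomology of the fibres is a constructible function on the base. Over the affine line this means that it is constant outside a finite set. We show that this fails for noetherian families of noncommutative algebras, even if every fibre has finite dimensional periodic cyclic homology.

Let $k$ be algebraically closed. The Casimir element (\ref{casimir}) makes $\U$ an algebra over the polynomial ring $k[\gamma]$. It is flat over $k[\gamma]$ because it is a domain. For $\lambda \in k$ we consider the fibre $\U_\lambda = \U/(\gamma - \lambda)$.

\begin{theorem}
Each $\U_\lambda$ is a finitely presented noetherian domain which is Calabi-Yau of dimension two. We have $HP_0(\U_\lambda) \cong k$ and
\[
\dim HP_1(\U_\lambda) =
\begin{cases}
2 & \text{if } \lambda \text{ is the square of an integer}, \\
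3 & \text{otherwise}.
\end{cases}
\]
In particular the function $\lambda \mapsto \dim HP_1(\U_\lambda)$ is not constructible.
\end{theorem}

\proof Write $\lambda = \mu^2$. Modulo $\gamma - \lambda$ we have $x = y^2 - \mu^2/4$. Hence $\U_\lambda = A(\sigma, y^2 - \mu^2/4)$ for the automorphism $\sigma(y) = y + 1$ of $k[y]$. The first assertion follows from proposition \ref{ring} and theorem \ref{smooth}.

The corresponding algebra $R$ consists of all rational functions in $y$ whose poles lie in the set
\[
Z = (\mu/2 + \Z) \cup (-\mu/2 + \Z).
\]
Partial fraction decomposition shows that $H^0(R) = k$ and that the forms $dy/(y - z)$ for $z \in Z$ give a basis of $H^1(R)$. Thus $H^1(R)$ is a free $k[\sigma^{\pm 1}]$-module whose rank is the number of $\Z$-orbits in $Z$. This number is one if $\mu \in \Z$ and two otherwise. Now the claim follows from theorem \ref{PV}. \qed

\section{Algebraic $K$-theory}
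\label{secK}

The finite generation conjecture of Bass \cite{Bass} predicts that the groups $K_n(\Lambda)$ are finitely generated for every finitely generated commutative regular ring $\Lambda$. In this section we show that commutativity cannot be dropped from this statement, even for noetherian domains.

Formula (\ref{sigma}) defines an automorphism of $\Z[x,y]$. With $\ell_n = \sigma^n(x)$ as in section \ref{secsl} we set
\[
R_\Z = \Z[x,y][\,\ell_n^{-1} \mid n \in \Z\,], \qquad \Lambda = R_\Z \rtimes \Z.
\]
Then $\Lambda \otimes \Q$ is the algebra $\U$ over $k = \Q$.

We use the Dennis trace, which is a natural transformation $K_2 \to HH_2$ on the category of rings \cite[chapter 8]{Loday}. For units $u$ and $v$ in a commutative $\Q$-algebra, the Dennis trace followed by the map $\pi$ sends the Steinberg symbol $\{u,v\}$ to $(du/u) \wedge (dv/v)$, up to a nonzero rational factor which depends only on conventions.

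\begin{theorem}
The ring $\Lambda$ is a finitely presented noetherian domain of global dimension at most four. The images in $K_2(\Lambda)$ of the symbols $\{\ell_0, \ell_d\} \in K_2(R_\Z)$ for $d \geq 1$ are linearly independent over $\Z$. In particular $K_2(\Lambda)$ has infinite rank.
\end{theorem}

\proof The first two paragraphs of the proof of proposition \ref{ring} apply over $\Z$ and show that $\Lambda$ is a finitely presented noetherian domain. The ring $\Z[x,y]$ has global dimension three. Localization does not increase the global dimension, and a skew Laurent extension increases it by at most one \cite[chapter 7]{MR}.

Consider the homomorphism $K_2(\Lambda) \to K_2(\U) \to HH_2(\U)$. By naturality, it sends the image of $\{\ell_0, \ell_d\}$ to a nonzero multiple of the image of $\omega_0 \wedge \omega_d$ under the map $\Omega^2(R)_\sigma \to HH_2(\U)$. The latter map is injective by theorem \ref{PV}. All two-forms over $R$ are closed, so $H^2(R)_\sigma$ is a quotient of $\Omega^2(R)_\sigma$. We have seen in the proof of theorem \ref{main} that the forms $\omega_0 \wedge \omega_d$ are linearly independent in this quotient. This yields the assertion. \qed

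\end{document}
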